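\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ot}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\exch}{\leftrightarrow}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\numberwithin{equation}{section}

\title[Quantum $\SL(3)$'s and symmetric powers]
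{Quantum $\SL(3,\C)$'s through their symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ohn's theorem that Hopf algebras with the
representation theory of $\SL(3,\C)$ correspond bijectively to basic
quantum data. The only simple comodules that we construct by hand are the
symmetric powers. No classification is used, and the elliptic case is
covered along with the others.
\end{abstract}

\maketitle

\section{Introduction}

One way to quantize a reductive group is to keep its representation theory
while giving up the commutativity of its function algebra. For $\SL(3)$,
Ohn~\cite{Oh1} made this precise as follows. Index the simple
$\SL(3)$-modules by their highest weights $\la\in\N^2$, and write $d_\la$
for their dimensions and $m_{\la\mu\nu}$ for their tensor product
multiplicities.

\begin{df}
\label{qdef}
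A complex Hopf algebra is a \emph{quantum $\SL(3)$} if its comodules are
semisimple and if the simple ones can be listed, up to isomorphism and
without repetition, as $V_\la$ ($\la\in\N^2$), in such a way that
\[
\dim V_\la=d_\la,\qquad
V_\la\ot V_\mu\simeq\bigoplus_\nu m_{\la\mu\nu}V_\nu.
\]
\end{df}

Such a Hopf algebra $\A$ determines a \emph{basic quantum datum} (BQD)
$\cL_\A$, made of the spaces $V=V_{(1,0)}$ and $W=V_{(0,1)}$ and of eight
linear maps subject to a few identities. In the other direction, a BQD
$\cL$ defines a Hopf algebra $\A_\cL$ by generators and relations. The main
theorem of~\cite{Oh1} says that these constructions are mutually inverse,
leaving aside one family of BQD's, called elliptic. That family was dealt
with later, in~\cite{Oh2}.

The hard point is that $\A_\cL$ is a quantum $\SL(3)$. Ohn's proof runs
through a computer-assisted classification of BQD's, a case by case
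verification that certain quadratic algebras are Koszul, the
Poincar\'e--Birkhoff--Witt theorem of~\cite{BG}, and the construction of a
projector for each highest weight.

Two other bodies of work come close to this point. The identities defining
a BQD are, up to a cube root of unity, those of Kuperberg's A$_2$
spider~\cite{Ku}, whose structure is determined by enumerating a basis of
webs and comparing it with the invariants of $U_q(\mathfrak{sl}_3)$. A BQD
also carries a Hecke symmetry, and Ph\`ung H\^o Hai~\cite{Ha}, building on
Gurevich~\cite{Gu}, finds the comodules of the quantum group of an even
Hecke symmetry from the representation theory of Hecke algebras and a
double centralizer theorem. Either route imports a $q$-deformed
representation theory in which all highest weights are already understood.

\medskip

The proof given here uses none of these results. It rests on one remark
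about the ordinary group: if $h_k$ is the character of the $k$-th symmetric
power of $\C^3$, then \emph{the products $h_k\bar h_\ell$ form a basis of
the representation ring}. An identity between additive invariants can
therefore be tested on symmetric powers alone. Both the number of invariant
tensors and their splitting off as direct summands can be expressed by such
identities, before semisimplicity is known. I have not met this use of the
basis $h_k\bar h_\ell$ elsewhere; the other ingredients are familiar, and
are credited below.

In section~\ref{datumsec}, we attach the eight maps to a quantum $\SL(3)$,
by a shortened form of the argument of~\cite[section~3]{Oh1}.

In section~\ref{symsec}, we build symmetric powers $S_k$ by a recursion of
Jones--Wenzl type~\cite{We}. The identity behind it is a contracting
homotopy for a Koszul complex, as in~\cite{Gu}. The same computation
excludes roots of unity, a fact that goes back to Kazhdan and
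Wenzl~\cite{KW}.

In section~\ref{countsec}, we prove a Schur lemma for the $S_k$, using
partial traces in the manner of~\cite{Jo,KW}. The remark above then extends
it to a count of invariants in all tensor products of $V$ and $W$
(proposition~\ref{key}).

In section~\ref{hopfsec}, this count gives first a Haar functional on
$\A_\cL$, and then all the simple comodules, by orthogonality of
characters. Both steps have models in the theory of compact quantum groups;
see Woronowicz~\cite{Wo} and Banica~\cite{Ba}.

The theorem is stated and proved in section~\ref{mainsec}, for all BQD's at
once. Section~\ref{questionsec} contains two questions.

\section{Notations and standard facts}

We work over $\C$. Antipodes are required to be bijective, and comodules
are right comodules of finite dimension. Following~\cite{Oh1}, we write
$(f,g)$ for the tensor product of two linear maps; a bare $1$ is the
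identity of whatever space the context requires. For $q\in\C^\times$ and
$k\in\N$, put
\[
[k]:=q^{k-1}+q^{k-3}+\dots+q^{1-k}\qquad([0]=0).
\]
We shall use $[2][k]=[k+1]+[k-1]$ and its consequence
$[3][k-1]-[2][k-2]=[k+1]$. The numbers $[k]$, $k\ge1$, are all nonzero
exactly when $q^2$ is equal to $1$ or is not a root of unity.

The representation ring of $\SL(3)$ is the polynomial ring $R=\Z[v,w]$,
where $\chi_\la$ denotes the simple character of highest weight $\la$ and
$v=\chi_{(1,0)}$, $w=\chi_{(0,1)}$. Duality is the automorphism
$x\mapsto\bar x$ exchanging $v$ and $w$. If $\tau:R\to\Z$ is the
multiplicity of the trivial character, then
$\tau(\chi_\la\bar\chi_\mu)=\delta_{\la\mu}$. The characters
$h_k:=\chi_{(k,0)}$, with $h_{-1}:=0$, satisfy
\begin{equation}
\label{pieri}
h_kv=h_{k+1}+\chi_{(k-1,1)},\qquad
h_{k-1}w=\chi_{(k-1,1)}+h_{k-2}\qquad(k\ge1).
\end{equation}
Hence $h_{k+1}=h_kv-h_{k-1}w+h_{k-2}$, and $h_k\bar h_\ell$ equals
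$v^kw^\ell$ plus terms of lower total degree. In particular,
\begin{equation}
\label{basis}
\text{the $h_k\bar h_\ell$ ($k,\ell\in\N$) form a $\Z$-basis of $R$.}
\end{equation}

A coaction of a Hopf algebra $\A$ on a space $X$ is regarded as a matrix
$t\in\Lin(X,X)\ot\A$, so that a morphism $f:(X,t)\to(X',t')$ is a linear
map with $ft=t'f$. Besides the elementary properties of antipodes and
duals, we need two textbook facts.
\begin{itemize}
\item (Dual Maschke theorem, \cite[theorem~2.4.6]{Mo}.) If there is a
linear form $\int$ on $\A$ with $\int(1)=1$ and
$(1,\int)\Delta(x)=\int(x)\,1$ for all $x$, then every $\A$-comodule is
semisimple.
\item (Peter--Weyl decomposition.) If every $\A$-comodule is semisimple,
then $\A$ is the direct sum of the coefficient spaces of its simple
comodules $X$ (taken up to isomorphism), and these spaces have dimension
$(\dim X)^2$.
\end{itemize}

\section{The datum of a quantum $\SL(3)$}
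\label{datumsec}

Consider two $3$-dimensional spaces $V,W$ and linear maps
\begin{equation}
\label{eight}
\begin{aligned}
A&:V\ot V\to W,&\qquad a&:W\to V\ot V,\\
B&:W\ot W\to V,& b&:V\to W\ot W,\\
C&:W\ot V\to\C,& c&:\C\to V\ot W,\\
D&:V\ot W\to\C,& d&:\C\to W\ot V.
\end{aligned}
\end{equation}
Put $F:=(A,1_V)(1_V,a):V\ot W\to W\ot V$ and
$G:=(1_V,A)(a,1_V):W\ot V\to V\ot W$.

\begin{df}
These spaces and maps form a \emph{datum} if, for some $\om$ with $\om^3=1$
and some $q\in\C^\times$ with $[2]\ne0$,
\begin{subequations}
\label{ax}
\begin{gather}
(1_V,C)(c,1_V)=1_V=(D,1_V)(1_V,d),\label{axa}\\
Aa=1_W,\label{axb}\\
C(A,1_V)=\om\,D(1_V,A),\qquad(1_V,a)c=\om\,(a,1_V)d,\label{axc}\\
B=(1_V,D)(a,1_W)=\om\,(C,1_V)(1_W,a),\label{axd}\\
b=(A,1_W)(1_V,c)=\om\inv(1_W,A)(d,1_V),\label{axe}\\
Dc=Cd=[3],\label{axf}\\
[2]^2\,GF=1+cD,\qquad[2]^2\,FG=1+dC.\label{axg}
\end{gather}
\end{subequations}
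A \emph{BQD} is a datum in which $[k]\ne0$ for all $k\ge1$.
\end{df}

This is the notion of BQD used in~\cite{Oh1}. Identity \eqref{axa} says
that the square matrices of $c$ and $C$ are inverse to each other, as are
those of $d$ and $D$. It therefore implies
\begin{equation}
\label{zigzag}
(C,1_W)(1_W,c)=1_W=(1_W,D)(d,1_W).
\end{equation}
Whenever \eqref{axc} holds, we write
\begin{equation}
\label{eE}
e:=(1_V,a)c=\om\,(a,1_V)d,\qquad E:=D(1_V,A)=\om\inv C(A,1_V).
\end{equation}

\begin{prop}
\label{datum}
Let $\A$ be a quantum $\SL(3)$, and let $V=V_{(1,0)}$, $W=V_{(0,1)}$. Then
there are $\A$-comodule morphisms \eqref{eight} that form a datum.
\end{prop}

\begin{proof}
The left and right duals of $V$ are simple of dimension $3$. Neither is
isomorphic to $V$, because $V\ot V\simeq W\oplus V_{(2,0)}$ has no trivial
summand, so both are isomorphic to $W$. We may thus choose morphisms
$C,c,D,d,A,a$ satisfying \eqref{axa} and \eqref{axb}.

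The four composites in \eqref{axc} are nonzero by \eqref{axa}, and the
trivial comodule occurs once in $V^{\ot3}$. So \eqref{axc} holds with two
nonzero scalars in place of $\om$. Replacing $C,c$ by $sC,s\inv c$
multiplies the first scalar by $s$ and the second by $s\inv$. We may
therefore give them a common value $\om\ne0$, whose sign we are still free
to change. Set
\[
B:=(C,1_V,D)(1_W,e,1_W),\qquad b:=(1_W,E,1_W)(d,1_V,c).
\]
Inserting the expressions \eqref{eE} and using \eqref{zigzag} gives
\eqref{axd} and \eqref{axe}. Also $Dc=Ee=Cd$. This scalar $\ka$ is nonzero,
since the trivial comodule occurs once in the semisimple comodule $V\ot W$.

The endomorphism algebra of $V\ot W\simeq\C\oplus V_{(1,1)}$ is spanned by
$1$ and $cD$, so $GF=\rho+\sigma\,cD$ for some scalars $\rho,\sigma$. By
\eqref{axc} and \eqref{axd},
\[
B(A,1_W)=\om^2(D,1_V)(1_V,F),\qquad B(1_W,A)=\om\inv(1_V,C)(G,1_V).
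\]
Applying $B$ to $(A,1_W)(1_V,G)=(A,A)(1_V,a,1_V)=(1_W,A)(F,1_V)$, we get
\begin{align*}
\om^3(D,1_V)(1_V,FG)&=(1_V,C)(GF,1_V)=\rho\,(1_V,C)+\sigma\,(D,1_V)\\
&=(D,1_V)(1_V,\sigma+\rho\,dC).
\end{align*}
As $D$ is nondegenerate, $\om^3FG=\sigma+\rho\,dC$. The $9\times9$ matrices
$GF$ and $FG$ have the same characteristic polynomial, of which $\rho$ and
$\om^{-3}\sigma$ are both roots of multiplicity at least $8$. Hence
$\sigma=\om^3\rho$, that is,
\[
GF=\rho\,(1+\om^3cD),\qquad FG=\rho\,(1+\om^{-3}dC).
\]
Finally, $Fc=\om d$ and $Gd=\om\inv c$ by \eqref{axb} and \eqref{axc}, so
\[
\rho\,(1+\om^3\ka)=1=\rho\,(1+\om^{-3}\ka).
\]
Thus $\om^6=1$, and the right choice of sign above gives $\om^3=1$. Taking
$q$ with $[3]=\ka$, we have $[2]^2=1+\ka=\rho\inv$, whence \eqref{axf} and
\eqref{axg}.
\end{proof}

We denote by $\cL_\A$ any datum as in this proposition.

\section{The symmetric powers of a datum}
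\label{symsec}

Fix a datum. A \emph{word} is a formal tensor product of copies of $V$ and
$W$, the empty word being $\C$. An \emph{elementary map} is a map
$(1_X,g,1_Y)$, where $X,Y$ are words and $g$ is one of the maps
\eqref{eight}. A linear map between words is \emph{admissible} if it is a
linear combination of (possibly empty) composites of elementary maps.

Let $\K$ be the monoidal category obtained from words and admissible maps
by adjoining finite direct sums and images of idempotents, and write
$\K(X,Y)$ for its spaces of morphisms. It is not assumed to be semisimple.
By \eqref{axa} and \eqref{zigzag}, $V$ and $W$ are left dual to each other.
Duals pass to tensor products, sums and summands, so each object $X$ has a
left dual $X^*$, with
\begin{equation}
\label{adj}
\K(\C,Y\ot X^*)\simeq\K(X,Y),\qquad\K(X^*\ot Y,\C)\simeq\K(Y,X).
\end{equation}

Let $K$ be the split Grothendieck ring of $\K$: it is spanned by the
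isomorphism classes $\cl X$, subject to $\cl(X\oplus Y)=\cl X+\cl Y$. Since
$1+Dc=1+Cd=[2]^2\ne0$, both $1+cD$ and $1+dC$ are invertible in $\K$. By
\eqref{axg}, $F$ is then an isomorphism $V\ot W\simeq W\ot V$. We thus have
a ring homomorphism
\[
\Phi:R\to K,\qquad v\mapsto\cl V,\quad w\mapsto\cl W.
\]
Duality is additive and reverses tensor products, so $\cl X=\Phi(x)$
implies $\cl X^*=\Phi(\bar x)$.

Put $P:=aA$, an idempotent, and let $P_i$ be $P$ acting on the factors
$i,i+1$ of a tensor power of $V$. Let $T_n$ be the unital algebra of
endomorphisms of $V^{\ot n}$ generated by $P_1,\dots,P_{n-1}$; we embed it
in $T_{n+1}$ by $f\mapsto(f,1_V)$. The \emph{partial trace} of an
endomorphism $f$ of $V^{\ot(n+1)}$ is the endomorphism
\[
\ptr f:=(1,D)(f,1_W)(1,c)
\]
of $V^{\ot n}$. The map $\ptr$ commutes with left and right multiplication
by $T_n$. From \eqref{eE}, \eqref{axb} and \eqref{axa}, we obtain
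\begin{equation}
\label{shift}
(1_V,E)(e,1_V)=\om\inv1_V,\qquad(E,1_V)(1_V,e)=\om\,1_V.
\end{equation}
Hence $Bb=\om\inv(1_V,D)(a,A)(d,1_V)=\om^{-2}(1_V,E)(e,1_V)=1_V$, and so
\begin{equation}
\label{traces}
\ptr1_V=[3],\qquad\ptr P=Bb=1_V.
\end{equation}

Now let $n\ge1$ be such that $[1],\dots,[n]$ are nonzero, and put
$\ga_k:=[2][k]/[k+1]$ for $0\le k<n$. Define $p_k\in T_k$ ($0\le k\le n$)
by $p_0:=1$, $p_1:=1$ and
\begin{equation}
\label{rec}
p_{k+1}:=p_k-\ga_k\,p_kP_kp_k\qquad(1\le k<n).
\end{equation}
For a given $k$ with $1\le k\le n$, consider the maps
\[
V^{\ot(k+1)}
\underset{\al'}{\overset{\al}{\rightleftarrows}}
V^{\ot(k-1)}\ot W
\underset{\be'}{\overset{\be}{\rightleftarrows}}
V^{\ot(k-2)}
\]
defined by
\begin{align*}
\al&:=(1,A)(p_k,1_V),&\be&:=(1,D)(p_{k-1},1_W),\\
\al'&:=(p_k,1_V)(1,a),&\be'&:=(p_{k-1},1_W)(1,c).
\end{align*}
(For $k=1$, the last space, the maps $\be,\be'$ and $p_{-1}$ are taken to
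be zero.)

\begin{lem}
\label{homotopy}
For $1\le k\le n$, the map $p_k$ is idempotent, and
\begin{subequations}
\begin{gather}
P_ip_k=p_kP_i=0\qquad(1\le i<k),\label{kill}\\
\be\al=0,\qquad\al'\be'=0,\label{complex}\\
[2][k]\,\al\al'+[k-1]\,\be'\be=[k+1]\,(p_{k-1},1_W),\label{homot}\\
[k-1]\,\be\be'=[k+1]\,p_{k-2}.\label{loop}
\end{gather}
\end{subequations}
\end{lem}

\begin{proof}
We argue by induction, assuming \eqref{kill} up to the index $k$ (it is
empty for $k=1$). As $p_j-1$ is a linear combination of nonempty products
of the $P_i$ with $i<j$, we have $p_jp_m=p_mp_j=p_m$ for $j\le m\le k$.

For $k=1$, the last three lines reduce to \eqref{axb}, so let $k\ge2$. Then
$\be\al=(1,E)(p_k,1_V)$ and $\al'\be'=(p_k,1_V)(1,e)$. Both vanish, because
$E=E(P,1_V)$ and $e=(P,1_V)e$ by \eqref{eE}. Next, write
$p:=(p_{k-1},1_W)$. Since $(1_V,A)(P,1_V)(1_V,a)=GF$, formulas \eqref{rec}
and \eqref{axg} give
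\[
\al\al'=(1,A)(p_k,1_V)(1,a)=p-\ga_{k-1}\,p\,(1,GF)\,p
=p-\frac{[k-1]}{[2][k]}\,(p+\be'\be),
\]
which is \eqref{homot}. By \eqref{rec} and \eqref{traces},
$\be\be'=\ptr p_{k-1}=([3]-\ga_{k-2})\,p_{k-2}$, which is \eqref{loop}.

If $1\le k<n$, then \eqref{complex} and \eqref{homot} yield
\begin{equation}
\label{regular}
\ga_k\,\al\al'\al=\al,\qquad\ga_k\,\al'\al\al'=\al'.
\end{equation}
Since $p_{k+1}=p_k-\ga_k\al'\al$, this means that $\al p_{k+1}=0$ and
$p_{k+1}\al'=0$. As $p_{k+1}=p_kp_{k+1}p_k$, it follows that $P_k$ kills
$p_{k+1}$ on both sides, and so do the $P_i$ with $i<k$. This is
\eqref{kill} for $k+1$.
\end{proof}

The \emph{symmetric power} $S_k$ is the image of $p_k$, an object of $\K$.
Thus $S_{-1}=0$, $S_0=\C$ and $S_1=V$.

\begin{cor}
\label{classes}
For $1\le k<n$, there is an object $N_k$ of $\K$ such that
\[
S_k\ot V\simeq S_{k+1}\oplus N_k,\qquad
S_{k-1}\ot W\simeq N_k\oplus S_{k-2}.
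\]
Consequently, $\cl S_k=\Phi(h_k)$ for $k\le n$.
\end{cor}

\begin{proof}
If $fg$ and $gf$ are both idempotent, their images are isomorphic. By
\eqref{regular}, this applies to $\ga_k\al'\al$ and $\ga_k\al\al'$; call
their image $N_k$. In $S_k\ot V$, the complementary idempotent is
$p_{k+1}$. In $S_{k-1}\ot W$, it is $\frac{[k-1]}{[k+1]}\be'\be$ by
\eqref{homot}, and its image is isomorphic to $S_{k-2}$ by \eqref{loop}.
The last assertion follows by comparison with \eqref{pieri}.
\end{proof}

\begin{prop}
\label{generic}
If $\A$ is a quantum $\SL(3)$, then $\cL_\A$ is a BQD.
\end{prop}

\begin{proof}
We know that $[1],[2]\ne0$. Suppose that $[1],\dots,[n]\ne0$, with $n\ge2$.
The objects and morphisms of $\K$ are now $\A$-comodules and comodule
morphisms, and $S_j\simeq V_{(j,0)}$ for $j\le n$ by
corollary~\ref{classes}. So $S_{n-2}$ is simple, and by \eqref{pieri} it
occurs exactly once in $S_{n-1}\ot W$. For $k=n$, the morphisms $\be,\be'$
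between these two comodules are nonzero, because $p_{n-1}\ne0$ and $D,c$
are nondegenerate. Therefore $\be\be'\ne0$, and $[n+1]\ne0$ by
\eqref{loop}.
\end{proof}

\section{Admissible maps and dimensions}
\label{countsec}

In this section the datum is a BQD, so that $S_k$ is defined for every $k$.
Composing the identities \eqref{axg} with $a$ and $A$, we get
\begin{equation}
\label{hecke}
[2]^2P_2P_1P_2-P_2=eE=[2]^2P_1P_2P_1-P_1.
\end{equation}
For any $n$, write $\iota:=(1,e):V^{\ot n}\to V^{\ot(n+3)}$ and
$\pi:=(1,E):V^{\ot(n+3)}\to V^{\ot n}$. By \eqref{hecke},
$\iota\pi\in T_{n+3}$.

\begin{lem}
\label{compress}
We have $\pi\,T_{n+3}\,\iota\subset T_n$.
\end{lem}

\begin{proof}
We first check that $T_{m+1}=T_m+T_mP_mT_m$ for $m\ge1$ (products denote
linear spans). This is clear for $m=1$. For $m\ge2$, $P_m$ commutes with
$T_{m-1}$, so induction and \eqref{hecke} give
\[
P_mT_mP_m=T_{m-1}P_m+T_{m-1}P_mP_{m-1}P_mT_{m-1}\subset T_m+T_mP_mT_m.
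\]
The right side is therefore an algebra, and it contains the generators of
$T_{m+1}$. By \eqref{traces}, it follows that $\ptr T_{m+1}\subset T_m$ for
all $m\ge0$.

Now let $g\in T_{n+3}$ and $f:=\pi g\iota$. Then
$(f,eE)=(\iota\pi)g(\iota\pi)$ lies in $T_{n+3}$. By \eqref{hecke} and
\eqref{traces}, $\ptr(eE)=([2]^2-[3])P=P$. Three partial traces thus turn
$(f,eE)$ successively into $(f,P)$, $(f,1_V)$ and $[3]f$. Hence
$f\in T_n$.
\end{proof}

\begin{lem}
\label{schur}
We have $\K(V^{\ot k},V^{\ot k})=T_k$ and
$\dim\K(S_\ell,S_k)=\delta_{k\ell}$ for all $k,\ell\in\N$.
\end{lem}

\begin{proof}
For $0\le i\le n$, let $e_i:V^{\ot n}\to V^{\ot(n+3)}$ and
$E_i:V^{\ot(n+3)}\to V^{\ot n}$ be the maps $e$ and $E$ placed after the
first $i$ factors. Take a composite of elementary maps from $V^{\ot\ell}$
to $V^{\ot k}$. By \eqref{axd} and \eqref{axe}, we may suppose that $B$ and
$b$ do not occur in it. Insert $1_W=Aa$ at each letter $W$ of each
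intermediate word. In view of \eqref{eE}, the composite becomes a scalar
multiple of a product of maps $P_i$, $e_i$, $E_i$ between tensor powers of
$V$. Now $e_iE_i\in T_{n+3}$ by \eqref{hecke}, and \eqref{shift} gives
\[
e_i=\om\inv(e_iE_i)\,e_{i+1},\qquad E_i=\om\,E_{i+1}(e_iE_i)\qquad(i<n).
\]
So $e_i\in T_{n+3}\iota$ and $E_i\in\pi T_{n+3}$, and our composite is a
product of $\iota$'s, $\pi$'s and elements of the algebras $T_n$. Using
\[
\iota T_n\subset T_{n+3}\iota,\qquad T_n\pi\subset\pi T_{n+3},\qquad
\iota\pi\in T_{n+3},
\]
we bring it to the form $\pi^rg\,\iota^s$, with $g$ in some $T_n$. By
lemma~\ref{compress}, we may arrange that $r=0$ or $s=0$. Note that
$k-\ell=3(s-r)$.

If $k=\ell$, this proves the first assertion. By \eqref{kill},
$p_kT_k=T_kp_k=\C p_k$, and $p_k\ne0$ since corollary~\ref{classes} gives
$\dim S_k=d_{(k,0)}$. Thus $\K(S_k,S_k)$ has dimension $1$. If $k>\ell$,
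then $r=0<s$ and $p_kg\iota^s\in\C p_k\iota^s=0$, because
$\iota=P_{k-1}\iota$. If $k<\ell$, then $s=0<r$ and
$\pi^rgp_\ell\in\C\pi^rp_\ell=0$, because $\pi=\pi P_{\ell-1}$.
\end{proof}

We now come to the central step, which passes from symmetric powers to
arbitrary words.

\begin{prop}
\label{key}
Let $X$ be a word with $i$ letters $V$ and $j$ letters $W$. Then
$\dim\K(\C,X)=\tau(v^iw^j)$, and composition
$\K(X,\C)\times\K(\C,X)\to\C$ is a perfect pairing.
\end{prop}

\begin{proof}
To an object $Y$ of $\K$, attach three integers:
\[
n_1(Y):=\dim\K(\C,Y),\qquad n_2(Y):=\dim\K(Y,\C),
\]
and the rank $n_3(Y)$ of the pairing between these two spaces. Each is
additive on direct sums, and so defines a group homomorphism $K\to\Z$. It
suffices to prove that $n_1\Phi=n_2\Phi=n_3\Phi=\tau$. By \eqref{basis}, we
need only evaluate these maps at $h_k\bar h_\ell$, where $\tau$ takes the
value $\delta_{k\ell}$.

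By corollary~\ref{classes},
$\Phi(h_k\bar h_\ell)=\cl(S_k\ot S_\ell^*)=\cl(S_\ell^*\ot S_k)$. On this
class, $n_1$ and $n_2$ take the value $\delta_{k\ell}$, by \eqref{adj} and
lemma~\ref{schur}. Since $0\le n_3\le n_1$ on objects, it remains to see
that $n_3(S_k\ot S_k^*)\ne0$.

Let $M$ be the image of $1-p_k$, so that $V^{\ot k}=S_k\oplus M$ and
$W^{\ot k}\simeq S_k^*\oplus M^*$. We have
$\K(\C,S_k\ot M^*)\simeq\K(M,S_k)=p_kT_k(1-p_k)=0$, hence
$n_3(S_k\ot S_k^*)=n_3(S_k\ot W^{\ot k})$. This number is nonzero: by
corollary~\ref{classes}, $S_{m-1}$ is a direct summand of $S_m\ot W$ for
every $m\ge1$, so $\C$ is a direct summand of $S_k\ot W^{\ot k}$.
\end{proof}

\section{The Hopf algebra of a BQD and its comodules}
\label{hopfsec}

Let $\cL$ be a BQD, and choose bases of $V$ and $W$. Take two $3\times3$
matrices $t_V=t$ and $t_W=u$ of noncommuting indeterminates, and define
$t_X$ for every word $X$ by $t_\C:=1$ and $t_{X\ot Y}:=(t_X,1_Y)(1_X,t_Y)$.
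As in~\cite{Oh1}, $\A_\cL$ is the algebra generated by the entries of $t$
and $u$, with the relations $gt_X=t_Yg$, where $g:X\to Y$ runs over the
maps \eqref{eight}. These relations generate a biideal for the matrix
comultiplication. Thus $\A_\cL$ is the universal bialgebra coacting on $V$
and $W$ so that the maps \eqref{eight} are comodule morphisms.

The entries of the $t_X$ form a basis of the free algebra, and the ideal of
relations is spanned by the entries of $ft_X-t_Yf$, with $f:X\to Y$
elementary. This describes the linear maps from $\A_\cL$ to any vector
space $Z$:
\begin{equation}
\label{natural}
\parbox{0.82\textwidth}{if matrices $\theta_X\in\Lin(X,X)\ot Z$, one for
each word, satisfy $f\theta_X=\theta_Yf$ for all admissible $f:X\to Y$,
then $t_X\mapsto\theta_X$ defines a linear map $\A_\cL\to Z$.}
\end{equation}

\begin{lem}
The bialgebra $\A_\cL$ has a bijective antipode.
\end{lem}

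\begin{proof}
View $c,C,d,D$ as invertible scalar matrices. Their relations read
\[
t\,c\,u^{\mathsf T}=c,\qquad u^{\mathsf T}C\,t=C,\qquad
u\,d\,t^{\mathsf T}=d,\qquad t^{\mathsf T}D\,u=D.
\]
So $t$, $u$ and their transposes are invertible over $\A_\cL$, and the same
follows for all $t_X$ and $t_X^{\mathsf T}$. By \eqref{natural}, there are
linear maps $S,S':\A_\cL\to\A_\cL$ with $S(t_X)=t_X\inv$ and
$S'(t_X^{\mathsf T})=(t_X^{\mathsf T})\inv$. These equalities say that $S$
is an antipode for $\A_\cL$ and that $S'$ is one for the opposite algebra;
hence $S'=S\inv$.
\end{proof}

\begin{lem}
\label{haar}
Every $\A_\cL$-comodule is semisimple, and $\Hom_{\A_\cL}(\C,X)=\K(\C,X)$
for every word $X$.
\end{lem}

\begin{proof}
Regard $\K(\C,X)$ as a subspace $I_X$ of $X$, and let $J_X$ be the common
kernel of the elements of $\K(X,\C)$. By proposition~\ref{key},
$X=I_X\oplus J_X$; let $\theta_X$ be the projection onto $I_X$. An
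admissible map $X\to Y$ sends $I_X$ into $I_Y$ and $J_X$ into $J_Y$, so
\eqref{natural} provides a linear form $\int$ with $\int(t_X)=\theta_X$.

The empty word gives $\int(1)=1$. The vectors of $I_X$ are invariant, so
$t_X\theta_X=\theta_X$, which says that $(1,\int)\Delta(x)=\int(x)\,1$ for
every entry $x$ of $t_X$. The dual Maschke theorem now gives
semisimplicity. Finally, if $\xi\in X$ is invariant, then applying $\int$
to $t_X\xi=\xi$ gives $\theta_X\xi=\xi$, so $\xi\in I_X$.
\end{proof}

\begin{prop}
\label{isqsl}
For every BQD $\cL$, the Hopf algebra $\A_\cL$ is a quantum $\SL(3)$, with
$V_{(1,0)}=V$ and $V_{(0,1)}=W$.
\end{prop}

\begin{proof}
By lemma~\ref{haar}, the simple comodules form an orthonormal $\Z$-basis of
the Grothendieck ring of $\A_\cL$-comodules, for the form
$\langle X,Y\rangle=\dim\Hom_{\A_\cL}(X,Y)$. Let $\Psi$ be the homomorphism
from $R$ to this ring induced by $\Phi$. It preserves dimensions, since it
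does so on $v$ and $w$. If $X,Y$ are words with monomials $x,y\in R$, then
$Y\ot X^*$ is a word with monomial $y\bar x$, so lemma~\ref{haar} and
proposition~\ref{key} give
\[
\langle\Psi(x),\Psi(y)\rangle=\dim\Hom_{\A_\cL}(\C,Y\ot X^*)=\tau(y\bar x).
\]
By bilinearity, the outer terms agree for all $x,y\in R$. The elements
$\Psi(\chi_\la)$ are therefore orthonormal. So, up to sign, they are the
classes of pairwise nonisomorphic simple comodules $V_\la$. The sign is
positive, because $\Psi(\chi_\la)$ has dimension $d_\la>0$.

Since $\Psi$ is multiplicative, the products $V_\la\ot V_\mu$ decompose as
required, and every word is a direct sum of $V_\la$'s. The coefficients of
words span $\A_\cL$, so the Peter--Weyl decomposition leaves room for no
other simple comodule.
\end{proof}

\section{The bijection between quantum $\SL(3)$'s and BQD's}
\label{mainsec}

Following~\cite{Oh1}, we call two BQD's \emph{equivalent} when a sequence
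of the following operations leads from one to the other:
\begin{itemize}
\item transporting the maps \eqref{eight} along linear isomorphisms
$V\to V'$ and $W\to W'$;
\item rescaling these maps by nonzero scalars, compatibly with \eqref{ax};
\item the \emph{flip} $V\exch W$, $A\exch B$, $a\exch b$, $C\exch D$,
$c\exch d$.
\end{itemize}
(The flip preserves \eqref{ax}. Indeed, \eqref{axa} becomes \eqref{zigzag}
and \eqref{axb} becomes $Bb=1_V$. The other identities follow on
substituting \eqref{axd} and \eqref{axe}, the maps $F$ and $G$ being
replaced by $\om\inv G$ and $\om F$.)

\begin{theo}[Ohn \cite{Oh1,Oh2}]
The assignments $\A\mapsto\cL_\A$ and $\cL\mapsto\A_\cL$ induce mutually
inverse bijections between isomorphism classes of quantum $\SL(3)$'s and
equivalence classes of BQD's.
\end{theo}

A quantum $\SL(3)$ is called elliptic when its BQD is, so these bijections
restrict to the nonelliptic classes on both sides. That restriction is the
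theorem of~\cite{Oh1}.

\begin{proof}
By propositions~\ref{datum} and~\ref{generic}, a quantum $\SL(3)$ $\A$ has
a BQD $\cL_\A$. Up to isomorphism, $V$ and $W$ are the only simple
$\A$-comodules of dimension $3$, and each map \eqref{eight} is a nonzero
element of a one-dimensional space of morphisms. Any two choices of
$\cL_\A$ therefore differ by at most a flip, a transport and a rescaling.
So the class of $\cL_\A$ depends only on the isomorphism class of $\A$.

By proposition~\ref{isqsl}, $\A_\cL$ is a quantum $\SL(3)$ for every BQD
$\cL$. The three operations affect its presentation only by a linear change
of generators and a rescaling of relations, so equivalent BQD's give
isomorphic Hopf algebras. The same proposition shows that $\cL$ itself is a
possible choice of $\cL_{\A_\cL}$.

Finally, let $\A$ be a quantum $\SL(3)$ and $\cL=\cL_\A$. The universal
property gives a bialgebra homomorphism $\varphi:\A_\cL\to\A$, through
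which $\A_\cL$-comodules become $\A$-comodules. We conclude as is done for
$\SL(2)$ in~\cite{Bi}. Both Grothendieck rings are identified with $R$, and
the ring homomorphism induced by $\varphi$ fixes $v$ and $w$, so it is the
identity. Thus $\varphi$ turns each $V_\la$ into the $\A$-comodule of the
same name, and maps the coefficient space of the one onto that of the
other. Both spaces have dimension $d_\la^2$. By the Peter--Weyl
decomposition, $\varphi$ is bijective, hence an isomorphism of Hopf
algebras.
\end{proof}

\section{Further questions}
\label{questionsec}

The argument suggests two questions that we do not address.
\begin{itemize}
\item For $\SL(n)$ with $n\ge4$, the products $h_k\bar h_\ell$ no longer
span the representation ring. Is there a family of simple modules, as easy
to quantize as the symmetric powers, that could take their place in
proposition~\ref{key}?
\item The explicit list of BQD's in~\cite{Oh1,Oh2} has played no role here.
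Now that the theorem is available independently of that list, can it be
used to shorten the computations that produce it?
\end{itemize}

\end{document}
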